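\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1} }

\begin{document}
\title{Tight Bounds for One-Way Distributed Monitoring\\ of Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodruff and Zhang (STOC 2012) showed that $k$ sites can alert a coordinator when the frequency moment $F_p$, $p>1$, of their streams crosses a threshold, up to a factor $1+\eps$, with $k^{p-1}\poly(\eps^{-1}\log n)$ bits. Their protocol is one-way: the coordinator never speaks. Later protocols reached the optimal dependence on $\eps$ by using two-way communication, and the one-way complexity remained open.

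For $p>2$ we show that the one-way complexity of the threshold problem is $\Theta(k^{p-1}\eps^{-p}\log(k/\eps))$ bits. For one-way monitoring of $F_p$ over a stream of length $m$, it is $\Theta(k^{p-1}\eps^{-p}\log(k/\eps)\log m)$ bits when $p>2$, and $\Theta(k\eps^{-2}\log m)$ bits when $1<p<2$. These bounds are tight up to constant factors. For monitoring $F_2$ our bounds differ by a factor $O(\log^2k)$. We also show that one-round estimation of $F_p$, $p>2$, costs $\tilde\Theta(k^{p-1}/\eps^p)$ bits. This improves the $\tilde O(k^{p-1}/\eps^{p+2})$ bound of Huang, Xiong, Zhu and Wei (STOC 2025) and answers their open question.
\end{abstract}

\section{Introduction}
In distributed functional monitoring \cite{CMY11}, each of $k$ sites receives a stream of items from $[n]$, and a coordinator follows a statistic of the union of the streams. Let $v^i$ be the frequency vector at site $i$, and let $v=\sum_iv^i$. We study $F_p=\|v\|_p^p$ for a fixed $p>1$. In the \emph{threshold problem} the coordinator must raise an alarm no later than when $F_p$ exceeds a given $\tau$, and not while $F_p<\tau/(1+\eps)$. In the \emph{monitoring problem} it must keep an estimate of $F_p$ with relative error $\eps$.

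Woodruff and Zhang \cite{WZ12} proved a lower bound of $\Omega(k^{p-1}/\eps^2)$ bits for estimating $F_p$. Their main algorithmic theorem solves the threshold problem with $k^{p-1}\poly(\eps^{-1}\log n)$ bits, using messages from the sites only. The exponent of $1/\eps$ in it is large; \cite{WXZ26} evaluates it as $10p^2/(p-1)$.

When the coordinator may reply, the complexity is now known to be $\tilde\Theta(k+k^{p-1}/\eps^2)$.\footnote{The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides factors polylogarithmic in $n$, $k$, $1/\eps$ and the stream length.} For $p\ge2$ this is due to Esfandiari et al.~\cite{EKMWZ24} on static inputs, and to Huang et al.~\cite{HXZW25} and Lin et al.~\cite{LSWXZ25} on streams. For $1<p<2$ it is a recent result of Woodruff, Xie and Zhou \cite{WXZ26}.

Without replies the answer was unknown even on static inputs, where each site sends a single message. For $p>2$ the best bounds there are $\tilde\Omega(k^{p-1}/\eps^p)$ \cite{EKMWZ24} and $\tilde O(k^{p-1}/\eps^{p+2})$ \cite{HXZW25}. Closing this gap is posed as an open question in \cite{HXZW25}.

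\paragraph{Our Results:}
Table~\ref{tab} lists our bounds. There are three main results.
\begin{enumerate}
\item For $p>2$ the one-way threshold problem costs $\Theta(k^{p-1}\eps^{-p}\log(k/\eps))$ bits (Theorems~\ref{thm:lb} and~\ref{thm:thr}). This is the optimal form of the main theorem of \cite{WZ12}. The guarantee is the same, namely correctness at all times simultaneously, and the cost does not depend on $n$ or $\tau$. For $1<p\le2$ the same protocol meets the lower bound of \cite{WZ12} up to logarithmic factors.
\item We determine the cost of one-way monitoring up to a constant factor for every $p>1$ other than $2$ (Theorems~\ref{thm:lb}, \ref{thm:lb2}, \ref{thm:mon} and~\ref{thm:stable}). For $p=2$ the dependence on $\eps$ and $m$ is tight, and a factor $O(\log^2k)$ remains.
\item For $p>2$, one round and $\tilde O(k^{p-1}/\eps^p)$ bits suffice on static inputs (Theorem~\ref{thm:one}). This matches \cite{EKMWZ24}.
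\end{enumerate}
Monitoring guarantees are stated for each fixed time, as in \cite{HYZ12,HXZW25}. Remark~\ref{rem:all} gives the overhead for all times simultaneously; we do not know whether it is necessary.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Range & Lower bound & Upper bound\\ \hline
Threshold & $p>2$ & $k^{p-1}\eps^{-p}\log(k/\eps)$ & $k^{p-1}\eps^{-p}\log(k/\eps)$\\
 & $p=2$ & $k\eps^{-2}\log(1/\eps)$ & $k\eps^{-2}\log^2(1/\eps)\log(k/\eps)$\\
 & $1<p<2$ & $\tilde\Omega(k^{p-1}\eps^{-2})$ \cite{WZ12} & $k^{p-1}\eps^{-2}\log(k/\eps)$\\ \hline
Monitoring & $p>2$ & $k^{p-1}\eps^{-p}\log(k/\eps)\log m$ & $k^{p-1}\eps^{-p}\log(k/\eps)\log m$\\
 & $p=2$ & $k\eps^{-2}\log(1/\eps)\log m$ & $k\eps^{-2}\log k\log(k/\eps)\log m$\\
 & $1<p<2$ & $k\eps^{-2}\log m$ & $k\eps^{-2}\log m$\\ \hline
One round & $p>2$ & $k^{p-1}\eps^{-p}$ & $k^{p-1}\eps^{-p}\log(k/\eps)+k\log\log m$\\ \hline
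\end{tabular}
\caption{One-way communication in bits, up to factors depending only on $p$. The stream length is $m$. Entries without a citation are proved here.}
\label{tab}
\end{table}

\paragraph{Our Techniques:}
{\it Lower bound for $p\ge2$:}
The last site may receive many copies of any item $z$, so the other sites must send evidence about each item they hold. This idea underlies the one-round bound of \cite{EKMWZ24} and the exam disjointness problem of Braverman and Zamir \cite{BZ24}. Our additional observation is that the evidence must have been sent by \emph{every} moment after $z$ arrives, and cannot have been sent earlier. The transcript therefore carries information about each binary digit of the arrival time of $z$. Adding over the digits gives the logarithmic factor. A different multi-scale argument gives a logarithmic factor for streaming space in \cite{BZ24}.

{\it Upper bound for the threshold problem:}
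Suppose the sites report an item at the points of a Poisson process, with a publicly chosen random spacing. The probability of at least $r$ reports, integrated over the spacing, is exactly proportional to the $p$-th power of the frequency. To keep the cost finite, each site must ignore its first few copies of the item, and this creates a bias. We restore the ignored copies in geometrically shrinking bands. A band is oversampled by its inverse width $1/\delta$, and the coordinator averages over all ways of thinning it back. The correction then has variance $O(\delta^2)$ rather than $O(\delta)$. It is also a difference of two quantities that increase with time, so a maximal inequality replaces the union bound over times.

Random scaling of coordinates comes from \cite{IW05,AKO11}, and ignoring small local counts from \cite{WZ12}. Telescoping over accuracies is the multilevel Monte Carlo method \cite{Giles08}, which \cite{WXZ26} applied to distributed $F_p$ estimation with a different estimator.

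{\it Upper bound for monitoring when $1<p<2$:}
Here the logarithm can be avoided by batching. We use stable sketches \cite{Indyk06} with a cosine estimator \cite{KNW10}, randomized rounding as in \cite{JW19}, and dyadic blocks of time as in \cite{WZh21}. We choose the rounding steps so that both the variance and the cost decay geometrically with the depth of a block.

\paragraph{Other Related Work:}
Huang, Yi and Zhang \cite{HYZ12} showed that one-way count tracking needs $\Omega((k/\eps)\log m)$ messages. Jayaram and Woodruff \cite{JW19} observed a one-round lower bound of $\Omega(k/\eps^2)$ for $F_p$, because a site cannot tell whether the other sites are empty. For the same reason, when $p<2$, one-way monitoring has a worse dependence on $k$ than the threshold problem.

\paragraph{Paper Outline:}
Sections~\ref{sec:lb} and~\ref{sec:lb2} prove the lower bounds. Section~\ref{sec:ub} gives the Poisson protocols, Section~\ref{sec:stable} the protocol for $1<p<2$, and Section~\ref{sec:one} the one-round bounds.

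\section{Preliminaries}
\paragraph{The model.}
A stream is a sequence of updates, fixed in advance. Each update increments one entry $v^i_j$. In a \emph{one-way protocol} a site acts only when it receives an update. It may then send nonempty bit strings, determined by its own stream so far and by public and private coins. The coordinator sees the public coins, and it sees the messages in order together with their senders. No party has a clock, and local computation is free.

A \emph{monitoring protocol} must satisfy $\Pr[|\hat F-F_p|\le\eps F_p]\ge2/3$ at each time of each stream of length at most $m$. Its cost is the largest expected number of bits sent on such a stream. A \emph{threshold protocol} must, with probability $2/3$, output $0$ at all times when $F_p<\tau/(1+\eps)$ and $1$ at all times when $F_p>\tau$. Its cost counts the bits sent through the first update that makes $F_p>\tau$.

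\paragraph{Conventions.}
We write $F=\|v\|_p^p$ and $F^i=\|v^i\|_p^p$. Nonnegative vectors satisfy $\|x+x'\|_p^p\ge\|x\|_p^p+\|x'\|_p^p$, so $\sum_iF^i\le F$. Logarithms are to base $2$. All constants, including those in $\lesssim$, depend only on $p$. We assume that $k\ge2$ and that $\eps$ is below a small constant. We put $\alpha=c_0\eps$ for a small constant $c_0$. The upper bounds hold for all $n$, all $m\ge2$ and all $\tau\ge1$. The lower bounds assume
\begin{equation}\label{eq:range}
n\ge(k/\eps)^{\max(2,p)},\qquad m\ge(k/\eps)^{2p+6},\qquad\tau\ge(k/\eps)^p .
\end{equation}
In the lower bounds, $\R$ denotes all coins, public and private.

\paragraph{Information theory.}
Let $\hel^2(P,P')=1-\sum_x\sqrt{P(x)P'(x)}$ be the squared Hellinger distance. The following facts are standard. For the last part of item 3 see \cite{BJKS04}.
\begin{fact}\label{fact}
\begin{enumerate}
\item If $X_1,X_2,\dots$ are independent, then $H(\Pi)\ge\sum_jI(X_j;\Pi)$.
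\item A random string over a fixed alphabet with expected length $\ell$ has entropy $O(\ell+1)$.
\item $\TV^2\le2\hel^2$, and $\hel^2$ is subadditive over product distributions. If $b$ is a uniform bit and $\Pi$ has law $P_b$ given $b$, then $I(b;\Pi)\ge\hel^2(P_0,P_1)$.
\item If $x$ is a uniform sign, then $I(x;\Pi)\ge\frac12\E\big[\E[x\mid\Pi]^2\big]$.
\end{enumerate}
\end{fact}

\paragraph{Poisson sums.}
The sum of a function $g$ over a Poisson process of intensity $\nu$ has mean $\int g\,d\nu$ and variance $\int g^2d\nu$. We need a version that is uniform in time.
\begin{lemma}\label{lem:max}
Let $g_\omega(t)$, $t=0,\dots,T$, be nonnegative and nondecreasing in $t$, with $\int g_\omega(T)\,d\nu<\infty$. Let $U_t=\sum_\omega g_\omega(t)$, summed over a Poisson process of intensity $\nu$. Then $\E\max_t(U_t-\E U_t)^2\le4\int g_\omega(T)^2d\nu$.
\end{lemma}
\begin{proof}
Give each point with $g_\omega(T)>0$ an independent time $t_\omega$ with $\Pr[t_\omega\le t]=g_\omega(t)/g_\omega(T)$. Put $U'_t=\sum_\omega g_\omega(T)\mathbf 1[t_\omega\le t]$. Then $U'$ has independent increments, and $\var\,U'_T=\int g_\omega(T)^2d\nu$. So Doob's inequality gives the bound for $U'$. The conditional expectation of $U'$ given the points is $U$, so Jensen's inequality gives it for $U$.
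\end{proof}

\section{A Lower Bound for $F_p\ (p\ge2)$}\label{sec:lb}
\subsection{The Input Distribution}
Let $K=k-1$ and $N=\lfloor c_1(K/\eps)^p\rfloor$, where $c_1$ is a small constant. The input has $M$ \emph{epochs}. Each epoch has $S$ \emph{slots}, where $S\ge2$ is a power of two. Epoch $e$ has weight $w_e=100^{e-1}w_1$, for an integer $w_1\ge50$.

For $i\in[K]$, $e\in[M]$ and $j\in[N]$, draw independent \emph{arrival times} $X_{i,e,j}$. Each is uniform in $[S]$ with probability $1/K$, and is $\infty$ otherwise. In slot $s$ of epoch $e$, site $i$ receives $w_e$ copies of every $j$ with $X_{i,e,j}=s$, in increasing order of $j$. Let $\Pi^i$ be the sequence of messages of site $i$, with a separator inserted after each slot.

Say that a protocol \emph{separates at} $\tau$ if, at the end of any stream, the coordinator can tell $F\le(1-3\eps)\tau$ from $F>\tau$ with probability $2/3$. A threshold protocol separates at its threshold. A monitoring protocol separates at every $\tau$, by comparing $\hat F$ with $(1-\eps)\tau$. We assume that for each $e$ the protocol separates at some $\tau_e$ with
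\begin{equation}\label{eq:match}
50\eps\,\tau_e^{1/p}\le Kw_e\le100\eps\,\tau_e^{1/p}.
\end{equation}

\begin{lemma}\label{lem:bg}
Let $u$ be the sum of the sites' vectors at the end of some slot of epoch $e$. Let $\Xi$ be the sum of $u_j^p$ over a fixed set of items. If $c_1$ is small enough, then $Nw_e^p$ and $\E\Xi$ are at most $\tau_e/2^{p+2}$, and $\Pr[|\Xi-\E\Xi|>\eps\tau_e]\le0.01$.
\end{lemma}
\begin{proof}
The $u_j$ are independent. Each is at most $\sum_{e'\le e}w_{e'}B_{e'}$, where each $B_{e'}$ is Binomial$(K,1/K)$ and so has bounded moments. By Minkowski's inequality $\E u_j^{2p}\lesssim w_e^{2p}$. Hence $\E\Xi\lesssim Nw_e^p$ and $\var\,\Xi\lesssim Nw_e^{2p}$. By \eqref{eq:match},
\[
Nw_e^p\lesssim c_1\tau_e,\qquad Nw_e^{2p}\lesssim c_1(\eps/K)^p\tau_e^2\le c_1\eps^2\tau_e^2,
\]
where the last step uses $p\ge2$. Now apply Chebyshev's inequality.
\end{proof}

\subsection{The Transcript Reveals Arrival Times}
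Fix an epoch $e$, an item $z$, and a dyadic interval $W\subseteq[S]$ with left half $W_0$ and right half $W_1$. Let $t=\max W_0$. For $b\in\{0,1\}$, consider the prefix of $\Pi^i$ through slot $t$ of epoch $e$. Let $P^i_b$ be its law given $\R$ and the event $X_{i,e,z}\in W_b$.

\begin{lemma}\label{lem:digit}
$\sum_{i\in[K]}\E_\R\,\hel^2(P^i_0,P^i_1)\ge1/20$.
\end{lemma}
\begin{proof}
Write $w=w_e$ and $\tau=\tau_e$. We define two random test streams, one for each $b$. Condition on $X_{i,e,z}\in W_b$ for all $i$. Feed sites $1,\dots,K$, one after another, their streams through slot $t$ of epoch $e$.

The quantity $\Xi=\sum_{j\ne z}v_j^p$ has the same law in both tests. Put $V=(\tau-\E\Xi)^{1/p}$. By Lemma~\ref{lem:bg} and \eqref{eq:match}, we have $V^p\ge3\tau/4$ and $50\eps V\le Kw\le V$. End both tests by giving site $k$ exactly $\lceil V-Kw/2\rceil$ copies of $z$.

If $b=0$, each of the $K$ sites has received $w$ copies of $z$ in epoch $e$. So $v_z\ge V+Kw/2$, and $v_z^p\ge V^p+18\eps\tau$. If $b=1$, none of them has, and earlier epochs contribute at most $Kw/99$ copies. So $v_z\le V-Kw/3$, and $v_z^p\le V^p-12\eps\tau$. By Lemma~\ref{lem:bg}, with probability $0.99$ we get $F>\tau$ in test $0$ and $F\le(1-3\eps)\tau$ in test $1$. The coordinator therefore identifies $b$ with probability at least $0.66$ in each test.

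Given $\R$, the messages of site $k$ are the same in both tests. The prefixes of the other sites are independent, with laws $P^i_b$, and they determine what the coordinator sees. Thus $\E_\R\TV(\prod_iP^i_0,\prod_iP^i_1)\ge0.32$. By Fact~\ref{fact}(3) and Jensen's inequality, the sum in the lemma is at least $0.32^2/2\ge1/20$.
\end{proof}

\begin{lemma}\label{lem:ent}
$\sum_{i\in[K]}H(\Pi^i\mid\R)\ge MN\log S/(20K)$.
\end{lemma}
\begin{proof}
Fix $e$ and $z$, and write $X_i=X_{i,e,z}$. Given $X_i\ne\infty$, reveal the $\log S$ binary digits of $X_i-1$, starting with the most significant. The digits revealed so far specify a dyadic interval $W$, and the next digit is a uniform bit that selects $W_0$ or $W_1$. By Fact~\ref{fact}(3), applied to the prefix defined above, $\Pi^i$ carries at least $\E_\R\hel^2(P^i_0,P^i_1)$ bits of information about this digit, given $\R$ and $X_i\in W$. The chain rule and Lemma~\ref{lem:digit} give
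\[
\sum_iI(X_i;\Pi^i\mid\R)\ge\frac1K\sum_iI(X_i;\Pi^i\mid\R,\,X_i\ne\infty)\ge\frac{\log S}{20K}.
\]
Sum over the $MN$ pairs $(e,z)$, using Fact~\ref{fact}(1) at each site.
\end{proof}

\subsection{The Complexity of $F_p\ (p\ge2)$}
\begin{theorem}\label{thm:lb}
Let $p\ge2$ and assume \eqref{eq:range}. Every one-way threshold protocol has cost
\[
\Omega\big(k^{p-1}\eps^{-p}\log(k^{p-2}\eps^{-p})\big).
\]
Every one-way monitoring protocol has cost at least this bound times $\Omega(\log m)$. For $p>2$, the factor $\log(k^{p-2}\eps^{-p})$ is $\Theta(\log(k/\eps))$.
\end{theorem}
\begin{proof}
Let $L_i$ be the number of bits that site $i$ sends on its whole random stream. By Fact~\ref{fact}(2), $H(\Pi^i\mid\R)\lesssim\E L_i+MS$. Let $S$ be the largest power of two below $c_2N/K^2$, for a small constant $c_2$. Since $N/K^2=\Theta(k^{p-2}\eps^{-p})$ and $\eps$ is small, we have $S\ge2$ and $\log S=\Omega(\log(k^{p-2}\eps^{-p}))$. The separators cost $KMS\le c_2MN/K$ in total, so Lemma~\ref{lem:ent} gives
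\begin{equation}\label{eq:bits}
\sum_i\E L_i=\Omega\big(Mk^{p-1}\eps^{-p}\log(k^{p-2}\eps^{-p})\big).
\end{equation}

For monitoring, take $w_1=100$ and $M=\lfloor\log_{100}\sqrt m\rfloor$, and choose each $\tau_e$ to satisfy \eqref{eq:match}. All streams used above have length at most $(k/\eps)^{p+3}w_M\le m$. Hence \eqref{eq:bits} bounds the cost.

For the threshold problem, take $M=1$ and $w_1=\lceil50\eps\tau^{1/p}/K\rceil$. Then $w_1\ge50$, and \eqref{eq:match} holds with $\tau_1=\tau$. Condition on $\R$ and on the stream of site $i$. That site has $F^i\le Nw_1^p$, so by Lemma~\ref{lem:bg} the final $F$ has conditional mean at most $\tau/2$. With conditional probability at least $1/2$, the threshold is never exceeded and all $L_i$ bits are counted. So the cost is at least $\frac12\sum_i\E L_i$.
\end{proof}

\section{A Lower Bound for $F_p\ (1<p<2)$}\label{sec:lb2}
This bound is a direct sum, over sites and epochs, of the one-way gap-Hamming bound (cf.~\cite{JKS08,JW19}). We include a short proof.

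\begin{theorem}\label{thm:lb2}
Let $1<p<2$ and assume \eqref{eq:range}. Every one-way monitoring protocol has cost $\Omega(k\eps^{-2}\log m)$.
\end{theorem}
\begin{proof}
Let $d=\lfloor c_3/\eps^2\rfloor$ for a small constant $c_3$, and let $M=\lfloor\log\sqrt m\rfloor$. We use the items $[d]\times\{\pm1\}$. Fix a site, and draw independent uniform $x^1,\dots,x^M\in\{\pm1\}^d$. In epoch $e$ the site receives $2^e$ copies of $(j,x^e_j)$ for each $j$. Let $\Pi$ be its messages, with separators between epochs.

Fix $e$, put $w=2^e$, and draw an independent uniform $y\in\{\pm1\}^d$. Stop the site after epoch $e$. For each $j$, give a second site $w$ copies of $(j,y_j)$, and $2^{e'}$ copies of $(j,-x^{e'}_j)$ for each $e'<e$. The two items with index $j$ contribute $(3w-2)^p+(w-2)^p$ to $F$ if $x^e_j=y_j$, and $2(2w-2)^p$ otherwise. By strict convexity these values differ by $\Omega(w^p)$. Also $F=O(dw^p)$. So for each input, with probability $2/3$, the coordinator learns $\langle x^e,y\rangle$ within $O(\eps d)\le\sqrt d/10$.

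Let $\sigma$ be the sign of this estimate. Since $\E|\langle x^e,y\rangle|\ge\sqrt{d/3}$,
\[
\E[\sigma\langle x^e,y\rangle]\ge\tfrac13\E|\langle x^e,y\rangle|-\tfrac43\cdot\tfrac1{10}\sqrt d\ge\sqrt d/20 .
\]
Let $\bar x=\E[x^e\mid\Pi,\R,x^{<e}]$. The sign $\sigma$ is a function of $(\Pi,\R,x^{<e},y)$. So the left side equals $\E[\sigma\langle\bar x,y\rangle]$, which is at most $(\E\|\bar x\|_2^2)^{1/2}$. Fact~\ref{fact}(1) and (4) now give $I(x^e;\Pi\mid\R,x^{<e})\ge d/800$. By the chain rule, $H(\Pi\mid\R)\ge Md/800$.

As $d$ is large, Fact~\ref{fact}(2) shows that the site sends $\Omega(Md)$ bits in expectation. This holds for every site, and what a site sends depends only on its own stream. Give such a stream to all $k$ sites. The total length is at most $kd2^{M+1}\le m$.
\end{proof}

\section{An Upper Bound for $F_p\ (p>1)$}\label{sec:ub}
We first estimate $F$ with additive error proportional to a fixed \emph{scale} $\tau$. We allow any finite number of sites here, and site $i$ has a fixed \emph{width} $\kappa_i\ge1/k$. Call a time $T$ \emph{admissible} if $F(T)\le2^p\tau$ and the widths of the sites that have received updates sum to at most $5$. Let $Q$ be $\eps^{-2}$ for $p<2$, $\eps^{-2}\log^2(1/\eps)$ for $p=2$, and $\eps^{-p}$ for $p>2$.

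\begin{proposition}\label{prop}
There is a one-way protocol, maintaining an estimate $\hat F$, with the following properties.
\begin{enumerate}
\item[(a)] On every stream, site $i$ sends $O(Q\kappa_i^{1-p}F^i/\tau)$ messages in expectation. Each has $O(\log(k/\eps))$ bits.
\item[(b)] For admissible $T$, $\ \Pr\big[\max_{t\le T}|\hat F(t)-F(t)|>\eps\tau/100\big]\le F(T)/(100\cdot2^p\tau)$.
\end{enumerate}
\end{proposition}

\subsection{Our Protocol}
Let $r=\lfloor p\rfloor+2$, so that $r-1>p$. Let $G(y)=\Pr[\Poi(y)\ge r]$. Since $G(y)\le\min(1,y)^r$, a change of variables shows that for a finite constant $\gamma>0$ and all $x\ge0$,
\begin{equation}\label{eq:int}
\int_0^\infty G(x/\theta)\,p\theta^{p-1}d\theta=\gamma x^p,\qquad
\int_0^\infty\min(1,x/\theta)^{r-1}p\theta^{p-1}d\theta\lesssim x^p .
\end{equation}
Let $L=\lceil\log(1/\alpha)\rceil$, let $\delta_\ell=2^{-\ell}$ for $0\le\ell\le L$, and let $\delta_{-1}=\infty$. Put
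\[
A=\sum_{\ell=0}^L\delta_\ell^{1-p/2},\qquad N_\ell=\alpha^{-2}A\,\delta_\ell^{1+p/2}.
\]
These choices give
\begin{equation}\label{eq:alloc}
\sum_\ell\delta_\ell^2/N_\ell=\alpha^2,\qquad\sum_\ell N_\ell\delta_\ell^{-p}=\alpha^{-2}A^2=O(Q).
\end{equation}

\paragraph{Public coins.} For each level $\ell$ and item $j$, draw a Poisson process on $(0,\infty)$ with intensity $(N_\ell/\tau)p\theta^{p-1}d\theta$. Each point $\theta$ is a \emph{probe} $(\ell,j,\theta)$. Each probe gets an independent random label of $\lambda=2\lceil\log(Qk^{p-1}/\alpha^2)\rceil$ bits.

\paragraph{Sites.} For each probe $(\ell,j,\theta)$, site $i$ privately draws two Poisson processes:
\begin{itemize}
\item \emph{fine marks}, at rate $1/(\delta_\ell\theta)$ on the interval $(\delta_\ell\kappa_i\theta,\ \delta_{\ell-1}\kappa_i\theta]$;
\item \emph{coarse marks}, at rate $1/\theta$ on the interval $(\delta_{\ell-1}\kappa_i\theta,\ \infty)$.
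\end{itemize}
When $v^i_j$ reaches or passes a mark, the site sends $\ell$, the label, and the type of the mark.

\paragraph{Coordinator.} For each probe, let $C$ and $D$ be the numbers of coarse and fine marks reported so far by all sites. With $B\sim\mathrm{Binomial}(D,\delta_\ell)$, define the deterministic functions
\[
f^+_\ell(C,D)=\Pr[B\ge1,\ C+B\ge r],\qquad f^-_\ell(C,D)=\Pr[B\ge1,\ C\ge r].
\]
Both are nondecreasing in $C$ and $D$. Both vanish for a probe with no reports, and $f_\ell^-\le f_\ell^+$. The estimate is
\[
\hat F=\sum_{\ell=0}^L\frac{\tau}{\gamma N_\ell}\sum_{\text{probes of level }\ell}\big(f^+_\ell(C,D)-f^-_\ell(C,D)\big).
\]

\subsection{Communication Cost}
\begin{lemma}\label{lem:cost}
Proposition~\ref{prop}(a) holds. The probability that two probes reported by time $T$ share a label is $O(\alpha^2F(T)/\tau)$.
\end{lemma}
\begin{proof}
Let $x=v^i_j$. A probe $(\ell,j,\theta)$ can have marks in $(0,x]$ only if $\theta<x/(\delta_\ell\kappa_i)$, and their rate is at most $1/(\delta_\ell\theta)$. The expected number of reports for $j$ at level $\ell$ is therefore at most
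\[
\frac{N_\ell}\tau\int_0^{x/(\delta_\ell\kappa_i)}\frac x{\delta_\ell\theta}\,p\theta^{p-1}d\theta=\frac p{p-1}\,N_\ell\delta_\ell^{-p}\,\kappa_i^{1-p}\,\frac{x^p}\tau .
\]
Sum over $j$ and $\ell$, and use \eqref{eq:alloc}. This proves (a).

The total number $Y$ of messages by time $T$ has mean $O(Qk^{p-1}F(T)/\tau)$, and it is independent of the labels. So a collision has probability at most $\E\min(1,Y^22^{-\lambda})\le2^{-\lambda/2}\E Y$.
\end{proof}

\subsection{Correctness}
We analyze the estimate that the coordinator would form if it could tell all probes apart. Fix an admissible time and a probe $(\ell,j,\theta)$. Define
\[
y=v_j/\theta,\qquad\bar y=\min(1,y),\qquad a_\ell=\theta^{-1}\sum_i\max(0,\,v^i_j-\delta_\ell\kappa_i\theta),\qquad b_\ell=a_\ell-a_{\ell-1},
\]
with $a_{-1}=0$. Then $C\sim\Poi(a_{\ell-1})$ and $D\sim\Poi(b_\ell/\delta_\ell)$, independently. Admissibility gives
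\begin{equation}\label{eq:band}
0\le y-a_L\le5\delta_L,\qquad b_\ell\le5\delta_\ell\quad(\ell\ge1).
\end{equation}

\begin{lemma}\label{lem:bias}
$|\E\hat F-F|\lesssim\alpha F$.
\end{lemma}
\begin{proof}
Averaged over $D$, the variable $B$ is $\Poi(b_\ell)$ and is independent of $C$. Hence
\[
\E[f_\ell^+-f_\ell^-]=\Pr[C<r\le C+B]=G(a_\ell)-G(a_{\ell-1}).
\]
The levels telescope, giving $\E\hat F=\gamma^{-1}\sum_j\int G(a_L)p\theta^{p-1}d\theta$. We have $G'(z)=\Pr[\Poi(z)=r-1]\le\min(1,z)^{r-1}$. So \eqref{eq:band} gives $0\le G(y)-G(a_L)\le5\alpha\bar y^{r-1}$. Now apply \eqref{eq:int}.
\end{proof}

\begin{lemma}\label{lem:second}
$\E[f^+_\ell(C,D)^2]\lesssim\delta_\ell^2\,\bar y^{r-1}$.
\end{lemma}
\begin{proof}
For $\ell=0$ we have $C=0$ and $B=D$, so the left side is $G(a_0)\le\bar y^r$.

Let $\ell\ge1$, and write $\delta=\delta_\ell$ and $b=b_\ell$. If $B\ge1$ and $C+B\ge r$, then $s=\min(B,r)$ satisfies $B\ge s$ and $C\ge r-s$. Therefore
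\[
f^+_\ell(C,D)\le\sum_{s=1}^r\mathbf 1[C\ge r-s]\binom Ds\delta^s .
\]
We have $\Pr[C\ge r-s]\le\bar y^{r-s}$. Since $D$ is Poisson with mean $b/\delta\le5$, we also have $\E\binom Ds^2\lesssim(b/\delta)^s$. Thus $\E[(f_\ell^+)^2]\lesssim\sum_s\bar y^{r-s}(\delta b)^s$. Finally $b\le\min(5\delta,y)\le5\bar y$, so $(\delta b)^s\le\delta b\cdot b^{s-1}\le5\delta^2(5\bar y)^{s-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The probes of all levels, together with their marks, form one Poisson process. Write $\hat F=\hat F^+-\hat F^-$ according to $f^+$ and $f^-$. Each part is a sum over this process of terms that are nondecreasing in time. Each has finite mean, because $\E f^+_\ell\le G(y)$. By Lemmas~\ref{lem:max} and~\ref{lem:second}, together with \eqref{eq:int} and \eqref{eq:alloc},
\[
\E\max_{t\le T}\big(\hat F(t)-\E\hat F(t)\big)^2\lesssim\sum_\ell\Big(\frac\tau{N_\ell}\Big)^2\frac{N_\ell}\tau\,\delta_\ell^2F(T)=\alpha^2\tau F(T).
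\]
All times before $T$ are admissible, so for small $c_0$ Lemma~\ref{lem:bias} bounds the bias by $\eps\tau/200$ throughout. By Markov's inequality, the maximal deviation from the mean exceeds $\eps\tau/200$ with probability $O(c_0^2F(T)/\tau)$. Add the collision probability from Lemma~\ref{lem:cost}, and take $c_0$ small.
\end{proof}

\subsection{The Case $p=2$}
At a single time, the factor $\log^2(1/\eps)$ can be removed by counting pairs of marks. This resembles coordinated sampling for inner products \cite{DFMSZ24}.

\begin{proposition}\label{prop2}
For $p=2$, Proposition~\ref{prop} holds with $Q=\eps^{-2}$ if the maximum in (b) is replaced by its term at $t=T$.
\end{proposition}
\begin{proof}
Let $\theta$ range over the integer powers of two. For each $j$ and $\theta$, draw a Poisson number of labelled probes, with mean $\theta^2/(\alpha^2\tau)$. For each probe, every site places marks at rate $1/\theta$ on $(0,\infty)$.

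For $v^i_j>0$, let $\theta_{ij}$ be the least power of two that is at least $v^i_j/\kappa_i$. A mark in $(0,v^i_j]$ is \emph{fine} while $\theta_{ij}=\theta$, and \emph{coarse} once $\theta_{ij}>\theta$. The site reports these changes of status, at most two per mark. The expected number of fine or coarse marks for the entry $v^i_j$ is
\[
\sum_{\theta\le\theta_{ij}}\frac{\theta^2}{\alpha^2\tau}\cdot\frac{v^i_j}\theta\le\frac{4(v^i_j)^2}{\alpha^2\kappa_i\tau}.
\]
This proves (a). Labels are handled as in Lemma~\ref{lem:cost}.

Let $C$ and $D$ count the current coarse and fine marks of a probe, and put
\[
\hat F=\alpha^2\tau\sum_{\text{probes}}\big(D(D-1)+2CD\big).
\]
Fix $j$, and let $x_\theta$ be the sum of the $v^i_j$ with $\theta_{ij}=\theta$. Then $D\sim\Poi(x_\theta/\theta)$ and $C\sim\Poi(\sum_{\theta'>\theta}x_{\theta'}/\theta)$, independently. So item $j$ contributes $\sum_\theta(x_\theta^2+2x_\theta\sum_{\theta'>\theta}x_{\theta'})=v_j^2$ to the mean.

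By admissibility, $\sum_\theta x_\theta/\theta\le5$. With $y=v_j/\theta$, it follows that $\E(D(D-1)+2CD)^2\lesssim(x_\theta/\theta)(y+y^2)$. Hence
\[
\var\,\hat F\lesssim\alpha^2\tau\sum_j\sum_\theta\big(x_\theta v_j+v_j^2\,x_\theta/\theta\big)\le6\alpha^2\tau F .
\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Putting It All Together}
\begin{theorem}[Main]\label{thm:thr}
For every $p>1$ there is a one-way threshold protocol of cost $O(k^{p-1}Q\log(k/\eps))$. With probability $0.99$ it is correct at all times. For $p>2$ the cost is $O(k^{p-1}\eps^{-p}\log(k/\eps))$, which is optimal up to a constant factor under \eqref{eq:range}.
\end{theorem}
\begin{proof}
Use Proposition~\ref{prop} with all widths equal to $1/k$. Output $1$ from the first time that $\hat F\ge(1-\eps/4)\tau$. Let $T$ be the first time with $F>\tau$, or the end of the stream if there is none. Then $\|v(T)\|_p\le\tau^{1/p}+1\le2\tau^{1/p}$, so $T$ is admissible. Part (a) gives the cost. Part (b) gives correctness, since $\tau/(1+\eps)\le(1-\eps/2)\tau$. Optimality is Theorem~\ref{thm:lb}.
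\end{proof}

For monitoring we run all scales. The coordinator cannot tell the sites that a scale is obsolete, so each site limits its own cost by increasing its width as its own moment grows.

\begin{theorem}\label{thm:mon}
There is a one-way monitoring protocol of cost $O(k^{p-1}\eps^{-p}\log(k/\eps)\log m)$ for $p>2$, and one of cost $O(k\eps^{-2}\log k\log(k/\eps)\log m)$ for $p=2$.
\end{theorem}
\begin{proof}
For each $\tau=2^a$ with $0\le a\le\lceil p\log m\rceil$, run an instance of Proposition~\ref{prop}, or of Proposition~\ref{prop2} if $p=2$. Site $i$ passes an update to instance $\tau$ only if $F^i\le\tau$ after the update. It assigns the update to a \emph{virtual site} $(i,g)$ of width $2^g/k$, where $g\ge0$ is the least integer with $F^i\le2^g\tau/k$. The coordinator outputs $\hat F_\tau$ for the largest $\tau$ with $\hat F_\tau\ge\tau/4$, or $0$ if there is none.

\emph{Correctness.} Fix a time with $F\ge1$. Every instance with $\tau\ge F$ has received the whole stream so far. The widths it has used sum to at most $\sum_i(1/k+4F^i/\tau)\le5$, so the time is admissible for it. The failure probabilities in (b) form a geometric series. So with probability $0.98$, all these instances have error at most $\eps\tau/100$. In that event the instance with $F\le\tau<2F$ passes the coordinator's test, and any larger instance that passes has $\tau\le5F$. The output thus has error at most $\eps F/20$.

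\emph{Cost.} Virtual site $(i,g)$ has moment at most $2^g\tau/k$. By (a), site $i$ sends
\[
O\Big(Q\sum_{g\ge0:\ 2^g<2k}(2^g/k)^{2-p}\Big)
\]
messages per instance in expectation. The sum is $O(k^{p-2})$ for $p>2$, and $O(\log k)$ for $p=2$.

Each message must also name its instance. The site announces every increase of $e=\lceil\log F^i\rceil$, using $O(\log m)$ bits in all. It attaches $d=a-e$ in unary to each message. Offsets $d\le p\log k$ fit within the message length. A message with a larger offset is sent while $F^i\le2^{-d}\tau$, so by (a) there are $O(Qk^{p-1}2^{-d})$ of them per instance. These offsets cost $\sum_{d>p\log k}O(dQk^{p-1}2^{-d})=O(Q)$ bits per site and instance. Summing over the $k$ sites and the $O(\log m)$ instances gives the theorem.
\end{proof}

\begin{remark}\label{rem:all}
The median of $O(\log m)$ copies of any monitoring protocol is correct at all times simultaneously. For $p>2$, $O(\log\log m)$ copies suffice. Indeed, by the maximum in Proposition~\ref{prop}(b), one copy is correct with probability $0.98$ throughout the period in which $2^{a-1}<F\le2^a$.
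\end{remark}

\section{An Upper Bound for Monitoring $F_p\ (1<p<2)$}\label{sec:stable}
A \emph{row} is a public vector $Z\in\mathbb R^n$ of independent $p$-stable variables with $\E e^{\mathrm i\xi Z_j}=e^{-|\xi|^p}$. Then $\langle Z,x\rangle$ is distributed as $\|x\|_pZ_1$. Since $p>1$, we have $\E|\langle Z,x\rangle|\lesssim\|x\|_p$. Since $p<2$, we can fix $\beta\in(0,1)$ with $\beta(1/p+1/2)>1$.

\subsection{Blocks}
Each site regards an update as a continuous increase of one coordinate by $1$. Its moment $s$ then increases continuously, and we use $s$ to measure the site's progress. Let $x(s)$ be its vector at progress $s$. For $s<s'$, superadditivity gives $\|x(s')-x(s)\|_p^p\le s'-s$.

Let $h_{\max}=\lceil p\log(k/\alpha)\rceil$. For $e\ge0$ and $0\le h\le h_{\max}$, cut $(2^e,2^{e+1}]$ into $2^h$ equal \emph{blocks of type $(e,h)$}. The interval $(0,1]$ is a block of type $(-1,0)$. The increment $\Delta$ of $x$ over a block of type $(e,h)$ satisfies $\|\Delta\|_p\lesssim2^{(e-h)/p}$.

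Suppose $2^e\le s<2^{e+1}$, and round $s$ down to a multiple $\tilde s$ of $2^{e-h_{\max}}$. By binary expansion, $(0,\tilde s]$ is the disjoint union of the blocks of types $(e',0)$ with $e'<e$, and at most one block of each type $(e,h)$ with $h\ge1$. Call these blocks \emph{active}. Each block is active during at most one interval of progress.

Let $\tilde v$ be the sum over all sites of their vectors $x(\tilde s)$. Then
\begin{equation}\label{eq:delay}
\|v-\tilde v\|_p\le k\,2^{-h_{\max}/p}\|v\|_p\le\alpha\|v\|_p .
\end{equation}

\subsection{Tracking the Sketch}
\begin{lemma}\label{lem:track}
Let $\eta=2^{-\ell}$ with $\ell\ge0$. For $R$ independent rows, a one-way protocol can maintain one estimate $\hat Y$ per row $Z$ so that, at each time,
\[
\E(\hat Y-\langle Z,\tilde v\rangle)^2\lesssim\eta^2\|v\|_p^2 .
\]
Each estimate depends only on its row and on coins used for that row alone. Each site sends $O((1+\ell)R\eta^{-2\beta}\log m)$ bits in expectation, even if every message carries a tag of $O(1+\ell)$ bits.
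\end{lemma}
\begin{proof}
Suppose a block of type $(e,h)$, with increment $\Delta$, becomes active. Let $\sigma=\eta^22^{e/p+h/2}$. For each row, the site rounds $\langle Z,\Delta\rangle/\sigma$ to one of the two nearest integers, independently and without bias. Let $q\in\mathbb Z^R$ be the resulting vector.

If $q\ne0$, the site sends $q$ and $h$, and the coordinator adds $\sigma q$ to its estimates. When the block stops being active, the site sends them again and the coordinator subtracts $\sigma q$. The site handles these events in order of progress. It announces each power of two that $s$ reaches, after the events at that point, so the coordinator knows $e$.

\emph{Error.} Given a row $Z$, the rounding errors of different blocks are independent and have mean zero. A block contributes variance at most $\sigma|\langle Z,\Delta\rangle|$ to $\hat Y$. The expectation of this over $Z$ is $O(\eta^22^{2e/p}2^{-h(1/p-1/2)})$. Summing over the active blocks of site $i$ gives $O(\eta^2(F^i)^{2/p})$. Since $2/p\ge1$, we have $\sum_i(F^i)^{2/p}\le\|v\|_p^2$.

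\emph{Cost.} Let $\bar q=\|q\|_1/R$. Rounding does not change the expected absolute value, so $\E\bar q\lesssim\eta^{-2}2^{-h(1/p+1/2)}$. Suppose $q$ has $J\ge1$ nonzero entries. Encode their values and the gaps between them with the Elias gamma code. By concavity, the length is of order at most
\[
J\log(2R/J)+\sum_{u=1}^R\log(1+|q_u|)\lesssim R(J/R)^\beta+\sum_{u=1}^R|q_u|^\beta\le2R\bar q^{\,\beta}.
\]
Since $R\bar q^{\,\beta}\ge1$ when $q\ne0$, the whole message has $O((1+h+\ell)R\bar q^{\,\beta})$ bits. By Jensen's inequality, the expected cost for one value of $e$ is of order at most
\[
\sum_{h\ge0}2^h(1+h+\ell)\,R\,\eta^{-2\beta}\,2^{-h\beta(1/p+1/2)}\lesssim(1+\ell)R\eta^{-2\beta}.
\]
There are $O(\log m)$ values of $e$.
\end{proof}

\subsection{Putting It All Together}
\begin{theorem}\label{thm:stable}
For $1<p<2$ there is a one-way monitoring protocol of cost $O(k\eps^{-2}\log m)$.
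\end{theorem}
\begin{proof}
Fix a time with $v\ne0$. First track one row with a sufficiently small constant $\eta$, and let $\Lambda$ be the absolute value of its estimate. With probability $0.9$, the ratio $\Lambda/\|\tilde v\|_p$ lies between two positive constants. Condition on such a value of $\Lambda$. Then
\[
\Phi=\E\cos(\langle Z,\tilde v\rangle/\Lambda)=\exp(-\|\tilde v\|_p^p/\Lambda^p)
\]
is bounded away from $0$ and $1$.

Let $L=\lceil\log(1/\alpha)\rceil$ and $\eta_\ell=2^{-\ell}$. For each $0\le\ell\le L$, take $R_\ell=\lceil\alpha^{-2}\eta_\ell^{1+\beta}\rceil$ fresh rows. Track them with parameter $\eta_\ell$ and, if $\ell\ge1$, also with parameter $\eta_{\ell-1}$. For a row, let $U_\ell=\cos(\hat Y/\Lambda)$, where $\hat Y$ is its estimate with parameter $\eta_\ell$. Put $U_{-1}=0$. Let $\hat\Phi$ be the sum over $\ell$ of the average of $U_\ell-U_{\ell-1}$ over the rows of level $\ell$.

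The cosine is bounded and $1$-Lipschitz. So Lemma~\ref{lem:track} gives $|\E U_L-\Phi|\lesssim\alpha$ and $\E(U_\ell-U_{\ell-1})^2\lesssim\eta_\ell^2$. The means telescope to $\E\hat\Phi=\E U_L$, and
\[
\var\,\hat\Phi\lesssim\sum_\ell\eta_\ell^2/R_\ell\le\alpha^2\sum_\ell\eta_\ell^{1-\beta}\lesssim\alpha^2 .
\]
Hence $|\hat\Phi-\Phi|\lesssim\alpha$ with probability $0.9$. In that event, by \eqref{eq:delay}, the output $-\Lambda^p\ln\hat\Phi$ equals $(1\pm O(\alpha))F$. This is accurate enough when $c_0$ is small.

The tags tell the trackers apart. The cost per site is $O(\log m)$ times
\[
\sum_{\ell=0}^L(1+\ell)\big(\alpha^{-2}\eta_\ell^{1-\beta}+\eta_\ell^{-2\beta}\big)=O(\alpha^{-2}).\qedhere
\]
\end{proof}

\section{A Related Problem: One-Round Estimation}\label{sec:one}
Here each site holds its final vector, with $\|v\|_1\le m$, and sends a single message. The coordinator must estimate $F$ with relative error $\eps$, with probability $2/3$.

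\begin{theorem}\label{thm:one}
For $p>2$, one-round estimation can be done with $O(k^{p-1}\eps^{-p}\log(k/\eps)+k\log\log m)$ expected bits. Under \eqref{eq:range} it requires $\Omega(k^{p-1}\eps^{-p})$ bits.
\end{theorem}
\begin{proof}
Use the instances and the output rule of Theorem~\ref{thm:mon}. An empty site only says that it is empty. Any other site $i$ sends $e=\lceil\log F^i\rceil$ and takes part only in the instances with $\tau\ge F^i$. In each it uses the single width $\max(1/k,F^i/\tau)$. For $\tau\ge F$ these widths sum to at most $2$, so the correctness proof is unchanged.

Write $\mu=F^i/\tau$. By Proposition~\ref{prop}(a), the expected number of reports from site $i$ is of order
\[
Q\sum_{\tau\ge F^i}\mu\,\max(1/k,\mu)^{1-p}=O(Qk^{p-2}),
\]
because the terms decay geometrically on both sides of $\mu=1/k$. The instance offsets are encoded as before, and the site concatenates everything into one message.

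For the lower bound, use Section~\ref{sec:lb} with $M=1$, $S=2$ and $w_1=100$. Let $\Pi^i$ be the message that site $i$ sends on its vector after slot $1$. Only $W=\{1,2\}$ arises, and Lemmas~\ref{lem:digit} and~\ref{lem:ent} hold with the same proofs. By Fact~\ref{fact}(2), the cost is at least $\Omega(N/K)-O(K)=\Omega(k^{p-1}\eps^{-p})$.
\end{proof}

\end{document}
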